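\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A short proof of the Kim--Tran unanimity theorem\\ for majority dynamics on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In majority dynamics, the vertices of a graph are colored Red or Blue, and every day each of them takes the color that is more common among its neighbors. Suppose that the graph is $G(n,p)$ and that Red starts with $n/2+\Delta$ vertices. Kim and Tran (2025) proved that if $n^{-1}\log^2 n\ll p\le n^{-1/2}\log^{1/4}n$ and $\Delta\gg p^{-3/2}n^{-1/2}\log n$, then with probability $1-o(1)$ all vertices are Red after $O(\log_{pn}n)$ days.

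We give a short proof of this theorem, whose only non-elementary ingredient is the Berry--Esseen inequality. The proof shows more: the condition $\Delta\gg\max\{p^{-1/2},\,p^{-3/2}n^{-1/2}\}$ is enough whenever $n^{-1}\log^2n\ll p\ll 1$. This removes the factor $\log n$ from the bound of Kim and Tran, and a factor $\exp(A\sqrt{\log(1/p)})$ from a related bound of Jaffe (2025).
\end{abstract}

\section{Introduction}

\subsection{Majority dynamics}

Imagine a town divided over a proposal. Each evening the residents talk to their friends, and each morning they side with the majority of those friends. A resident whose friends are evenly split does not change sides. How large must the initial lead of one side be for the whole town to end up agreeing with it?

We represent the town by a graph, and the two sides by the colors Red ($+1$) and Blue ($-1$).

\begin{definition}[Majority dynamics]
Let $G$ be a simple graph on a set $V$ of $n$ vertices, and let $\ell_0:V\to\{\pm1\}$ be a coloring. The coloring on day $t+1$ is given by
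\begin{equation}\label{eq:rule}
\ell_{t+1}(v)=\sgn\Big(\tfrac12\ell_t(v)+\sum_{u\sim v}\ell_t(u)\Big).
\end{equation}
We write $R_t$ and $B_t$ for the sets of Red and Blue vertices on day $t$, and say that \textbf{Red wins} within $t$ days if $R_t=V$.
\end{definition}

The term $\frac12\ell_t(v)$ only breaks ties. The rule is \emph{monotone}: on a given graph, enlarging $R_0$ can only enlarge each $R_t$. Related models of opinion exchange are surveyed in \cite{MT}.

\subsection{Main model and question}

Throughout, the coloring $\ell_0$ is fixed first, and $G\sim G(n,p)$ is then drawn on $V$.

\begin{question}[Tran and Vu \cite{TV2}]\label{qn}
Let $p$ be above the connectivity threshold. How large must $\Delta$ be for $|R_0|\ge n/2+\Delta$ to guarantee that Red wins with probability at least $1-\eps$?
\end{question}

Tran and Vu conjectured that the answer has order $p^{-1/2}$. A uniformly random coloring gives one side an advantage of order $\sqrt n$. The question therefore includes the problem of unanimity from a random start, which goes back to Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT}.

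\subsection{Earlier progress and our result}

For a random start, unanimity was proved for $p\gg n^{-1/2}$ by Fountoulakis, Kang and Makai \cite{FKM}, and for $p\gg n^{-3/5}\log n$ by Chakraborti, Kim, Lee and Tran \cite{CKLT}. On Question~\ref{qn}, Tran and Vu showed that a constant $\Delta$ is enough for constant $p$ \cite{TV1}, and that $\max\{C_\eps p^{-1/2},10/p\}$ is enough in general \cite{TV2}. Sah and Sawhney \cite{SS} obtained the conjectured order for $p\ge\log^{-1/16}n$. Our subject is the following theorem.

\begin{theorem}[Kim and Tran \cite{KT}]\label{thm:KT}
There is a universal constant $C$, and for every $\eps>0$ there are constants $C_\eps$ and $N_\eps$, with the following property. If $n\ge N_\eps$,
\[
Cn^{-1}\log^2n\le p\le n^{-1/2}\log^{1/4}n,\qquad \Delta\ge C_\eps p^{-3/2}n^{-1/2}\log n,
\]
and $|R_0|\ge n/2+\Delta$, then with probability at least $1-\eps$ Red wins within $O(\log_{pn}n)$ days.
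\end{theorem}

Independently, Jaffe \cite{Jaffe} proved that above the connectivity threshold it is enough to have
\begin{equation}\label{eq:jaffe}
\Delta\ge\max\Big\{p^{-1/2}\exp\big(A\sqrt{\log(1/p)}\big),\ A'p^{-3/2}n^{-1/2}\Big\}
\end{equation}
for suitable constants $A,A'$. This covers Theorem~\ref{thm:KT} except when $p$ is within a factor $\exp(O(\sqrt{\log n}))$ of $n^{-1/2}$. More recently, Goel and Sah \cite{GS} used graph enumeration to prove that an advantage of order $\sqrt n$ is enough when $pn\ge n^{\delta}$, for any fixed $\delta>0$. Their theorem goes much further for a random start, but it does not contain Theorem~\ref{thm:KT}, which includes polylogarithmic degrees as well as advantages far below $\sqrt n$.

We prove Theorem~\ref{thm:KT} in the following stronger form.

\begin{theorem}\label{thm:main}
There is a universal constant $C\ge1$ with the following property. If $n\ge2$,
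\[
Cn^{-1}\log^2n\le p\le\tfrac12,\qquad 0<\Delta\le 1/p,
\]
and $|R_0|\ge n/2+\Delta$, then Red wins within $4+2\log_{pn}n$ days with probability at least
\[
1-\frac{C}{p\Delta^2}-\frac{C}{p^3n\Delta^2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:KT}]
Take $C_\eps=1$ and apply Theorem~\ref{thm:main} with $\Delta'=p^{-3/2}n^{-1/2}\log n$ in place of $\Delta$. This is allowed because $\Delta'\le\Delta$ and $p\Delta'=(\log n)/\sqrt{pn}\le1$. The probability of failure is at most
\[
\frac{C(p^2n+1)}{\log^2n}\le\frac{C(\sqrt{\log n}+1)}{\log^2n},
\]
which is below $\eps$ for large $n$. Since $\log_{pn}n\ge1$, the number of days is $O(\log_{pn}n)$.
\end{proof}

When $p\ge n^{-1/2}$, the second error term in Theorem~\ref{thm:main} is at most the first. Hence an advantage $C_\eps p^{-1/2}$, of the order predicted by Tran and Vu, is enough throughout the range $n^{-1/2}\le p\ll1$.

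\subsection{Comparison with earlier proofs}

Like the proofs in \cite{CKLT,KT,Jaffe}, ours has two phases. In the first two days the advantage grows by a factor of order $pn$. After that comes a landslide, which Red wins regardless of which vertices it holds. The difficulty lies in the first phase.

Kim and Tran analyze the second day by exposing one or two neighborhoods together with the graph inside them. They impose regularity conditions on what is exposed, expand the bias of every neighbor, and track the cancellations in the sum. A separate argument counts the neighbors converted by a set of defectors.

Jaffe's proof is the closest to ours. He looks at the colors that the other vertices would have on day $1$ if they were adjacent to a given vertex $v$. We use the same device: Definition~\ref{def:seen} is his set $\hat R_v$ in other notation. He also proves that $|R_2|$ has variance $O(n^2p+n/p)$, which is the order in our Lemma~\ref{lem:second}. He treats the mean and the variance of $|R_2|$ in separate steps. For the mean he bounds high moments of $|\hat R_v|$ by Fourier analysis, adapting work of Berkowitz and Devlin \cite{BD}, and that bound requires the exponential factor in \eqref{eq:jaffe}.

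Our simplification is to guess an explicit probability $q_v$ for each vertex to be Red on day $2$, and to justify all the guesses with one second moment bound.
\begin{itemize}
\item That bound follows from the fact that averaging over the edges at $v$ commutes with averaging over the edges at $w$. It needs only the variance of the first day, and no higher moments, regularity conditions or local expansions.
\item The sum of the $q_v$ is bounded below by symmetry and monotonicity, without evaluating any $q_v$.
\end{itemize}

Several other ideas are borrowed. Comparing two initial colorings on one graph comes from \cite{CKLT,KT}. The first-day covariance computation in Claim~\ref{claim:own} and the exponential moment argument in Lemma~\ref{lem:landslide} follow Tran and Vu \cite{TV2}. Bounding a second moment by resampling is a standard technique, in the spirit of Efron and Stein \cite{ES} and Chatterjee \cite{Cha}. We prove everything that we use, apart from the Berry--Esseen inequality.

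Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two lemmas, and Section~\ref{sec:tech} proves them. The three standard binomial estimates that they need are collected in Section~\ref{sec:binom}.

\section{Proof of the main result}\label{sec:main}

\subsection{Notation and proof sketch}

\begin{itemize}
\item We put $d:=pn$. We always assume that $p\le1/2$ and that $d$, and hence $n$, exceeds a large universal constant. In Theorem~\ref{thm:main} this is ensured by taking $C$ large.
\item The constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are positive and universal. The notation $x=\Omega(y)$ means $x\ge cy$ for such a constant $c$.
\item $\xi_{uv}$ is the indicator that $uv$ is an edge of $G$.
\item $G-v$ is the graph obtained by deleting $v$, and $\E_v$ is conditional expectation given $G-v$. Thus $\E_v$ averages over the $n-1$ variables $\xi_{uv}$ with $u\ne v$.
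\item $\Phi$ is the standard normal distribution function, and $\sigma:=\sqrt{(n-1)p(1-p)}=\Theta(\sqrt d)$.
\end{itemize}

We first show that Red has an advantage $\Omega(d\Delta)$ on day $2$. We then show that every advantage of at least $12n/\sqrt d$ leads to a Red win.

\subsection{The first two days}

In this subsection and in Section~\ref{sec:tech} we assume that
\begin{equation}\label{eq:assume}
|R_0|=n/2+\Delta\qquad\text{and}\qquad 0<\Delta\le2/p.
\end{equation}

\begin{lemma}\label{lem:day2}
There is a universal constant $c>0$ such that
\[
\Pr\Big(|R_2|<\frac n2+cd\Delta\Big)=O\Big(\frac1{p\Delta^2}+\frac1{p^3n\Delta^2}\Big).
\]
\end{lemma}

The colors on day $1$ depend on the edges at $v$. However, $v$ consults only its neighbors, so in computing the color of $u$ we may as well pretend that $uv$ is an edge.

\begin{definition}[Jaffe \cite{Jaffe}]\label{def:seen}
For $u\ne v$, the \emph{color of $u$ as seen from $v$} is
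\[
\ell_1^v(u):=\sgn\Big(\tfrac12\ell_0(u)+\ell_0(v)+\sum_{x\ne u,v}\xi_{ux}\ell_0(x)\Big).
\]
\end{definition}

This color is determined by $G-v$, and it equals $\ell_1(u)$ whenever $u\sim v$. Therefore
\begin{equation}\label{eq:D}
D_v:=\sum_{u\sim v}\ell_1(u)=\sum_{u\ne v}\xi_{uv}\,\ell_1^v(u).
\end{equation}
Put $X_v:=\sum_{u\ne v}\ell_1^v(u)$. Given $G-v$, the last sum in \eqref{eq:D} has independent terms, mean $pX_v$ and variance $\sigma^2$. This suggests comparing
\[
I_v:=\mathbf 1\{D_v>0\}\qquad\text{with the constant}\qquad q_v:=\Phi\big(p\,\E[X_v]/\sigma\big).
\]

\begin{lemma}\label{lem:mean}
We have $\sum_v q_v\ge n/2+\Omega(d\Delta)$.
\end{lemma}

\begin{lemma}\label{lem:second}
We have $\E\big[\big(\sum_v(I_v-q_v)\big)^2\big]=O\big(n^2(p+1/d)\big)$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:tech}.

\begin{proof}[Proof of Lemma~\ref{lem:day2}]
By Lemma~\ref{lem:mean} we can choose $c$ so that $\sum_vq_v\ge n/2+2cd\Delta$. Every $v$ with $I_v=1$ is Red on day $2$. So $|R_2|<n/2+cd\Delta$ implies $\sum_v(I_v-q_v)<-cd\Delta$. By Lemma~\ref{lem:second} and Markov's inequality, this has probability
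\[
O\Big(\frac{n^2(p+1/d)}{d^2\Delta^2}\Big)=O\Big(\frac1{p\Delta^2}+\frac1{p^3n\Delta^2}\Big).\qedhere
\]
\end{proof}

\subsection{The third day and beyond}

The next lemma holds for all colorings at once, so it applies to colorings that depend on $G$.

\begin{lemma}\label{lem:landslide}
Suppose that $\sqrt d\ge768\log n$. With probability $1-O(1/n)$, the following statements hold for every coloring $(R,B)$ of $V$, where $B'$ denotes the Blue set one day later.
\begin{enumerate}[(a)]
\item If $|R|\ge n/2+12n/\sqrt d$, then $|B'|<n/4$.
\item If $1\le|B|\le n/4$, then $|B'|<|B|/\sqrt d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a set $T\subseteq V$ and a coloring $\ell$ with $|R|=n/2+a$, where $a\ge1$. If $T\subseteq B'$, then
\[
Z:=\sum_{v\in T}\sum_{u\ne v}\xi_{uv}\ell(u)\le0.
\]
On the other hand, $\E[Z]\ge p|T|(2a-1)\ge p|T|a$. Write $Z=\sum_ec_e\xi_e$ as a sum over unordered pairs. Then $|c_e|\le2$, and at most $n|T|$ of the $c_e$ are nonzero. Take $\lambda=a/(8n)$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$,
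\begin{align*}
\Pr(T\subseteq B')\le\E\big[e^{-\lambda Z}\big]
&=\prod_e\Big(1+p\big(\exp(-\lambda c_e)-1\big)\Big)\\
&\le\exp\big(-\lambda\E[Z]+4\lambda^2pn|T|\big)\le\exp\Big(-\frac{p|T|a^2}{16n}\Big).
\end{align*}

For (a), take $a\ge12n/\sqrt d$ and $|T|\ge n/4$. The bound is at most $e^{-9n/4}$, and there are at most $4^n$ pairs $(B,T)$. So (a) fails with probability at most $e^{-n/2}$.

For (b), take $|B|=k$ with $1\le k\le n/4$, and $|T|=\lceil k/\sqrt d\,\rceil\le k$. Now $a\ge n/4$, so the bound is at most $e^{-k\sqrt d/256}\le n^{-3k}$. There are at most $n^{2k}$ pairs $(B,T)$. So (b) fails with probability at most $\sum_{k\ge1}n^{-k}=O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increase $\Delta$ by less than $1$ so that $n/2+\Delta$ is an integer. By monotonicity we may then assume that $|R_0|=n/2+\Delta$, so that \eqref{eq:assume} holds. Let $c$ be the constant of Lemma~\ref{lem:day2}, and take $C\ge\max\{768^2,144/c^2\}$. We may assume that $p^3n\Delta^2\ge C$, since otherwise there is nothing to prove. This gives $cd\Delta\ge12n/\sqrt d$.

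Suppose that $|R_2|\ge n/2+cd\Delta$ and that both statements of Lemma~\ref{lem:landslide} hold. By (a), $|B_3|<n/4$. By (b), and because an all-Red coloring stays all Red, $|B_{3+j}|\le d^{-j/2}n/4$ for all $j\ge0$. Hence $B_{3+j}$ is empty for $j=\lceil2\log_dn\rceil$.

The probability of failure is at most the error in Lemma~\ref{lem:day2} plus $O(1/n)$. Since $p\Delta^2\le4/p\le n$, the last term is $O(1/(p\Delta^2))$. The theorem follows if $C$ is large enough.
\end{proof}

\section{Proof of the technical lemmas}\label{sec:tech}

Both proofs ask when a third vertex $w$ can affect $\ell_1^v(u)$. For distinct $u,v,w$, write
\[
\ell_1^v(u)=\sgn\big(H+\xi_{uw}\ell_0(w)\big),\quad\text{where}\quad
H:=\tfrac12\ell_0(u)+\ell_0(v)+Y,\quad Y:=\sum_{x\ne u,v,w}\xi_{ux}\ell_0(x).
\]
Note that $H\in\mathbb Z+\frac12$. Call $u$ \emph{undecided} for $(v,w)$ if $|H|=\frac12$. This event involves neither the color of $w$ nor the edges at $w$. We use three facts about it.

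\begin{enumerate}[label=(U\arabic*)]
\item If $u$ is not undecided, then $\ell_1^v(u)=\sgn H$, whatever the value of $\xi_{uw}$. If $u$ is undecided and $\xi_{uw}=1$, then $\ell_1^v(u)=\ell_0(w)$.
\item The probability that $u$ is undecided is $O(d^{-1/2})$. Indeed, the event forces $|Y|\le2$, and Lemma~\ref{lem:binom}(b) applies.
\item If $v$ is Red, $u$ is Blue and $\big||R_0|-n/2\big|\le2/p$, then this probability is $\Omega(d^{-1/2})$. Indeed, $Y=0$ gives $H=\frac12$. The signs in $Y$ have a sum of absolute value at most $4/p+3\le6/p$, so Lemma~\ref{lem:binom}(c) applies.
\end{enumerate}

\subsection{Proof of Lemma \ref{lem:mean}}

We exchange the two colors, and then return to the original sizes one vertex at a time.

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
For an integer $k$ with $|k-n/2|\le\Delta$, let $M(k)$ be the value of $\E[X_v]$ when the initial coloring has exactly $k$ Red vertices and $v$ is one of them. By symmetry it depends only on $k$. Since $\Delta\le2n/d$, each color has at least $n/3$ vertices in any such coloring.

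Exchanging the two colors negates $X_v$. So for our coloring $\ell_0$, the mean $\E[X_v]$ equals $M(n/2+\Delta)$ if $v$ is Red, and $-M(n/2-\Delta)$ if $v$ is Blue. With $x_\pm:=pM(n/2\pm\Delta)/\sigma$, this says that
\[
q_v=\Phi(x_+)\ \text{ for }v\in R_0,\qquad q_v=1-\Phi(x_-)\ \text{ for }v\in B_0.
\]
Lemma~\ref{lem:binom}(a), with $m=n-2$, $|t|\le3/2$ and $p|S|\le6$, gives $\Pr(\ell_1^v(u)=1)=\frac12+O(d^{-1/2})$. Hence $|\E[X_v]|=O(n/\sqrt d)$ for every $v$, and so $|x_\pm|=O(1)$.

Now let $n/2-\Delta\le k<n/2+\Delta$. Take a coloring with $k$ Red vertices, including $v$, and recolor one Blue vertex $w$ Red while keeping the graph. No term of $X_v$ decreases. At least $n/3$ vertices $u$ remain Blue. For each of them, by (U1), the term $\ell_1^v(u)$ rises from $-1$ to $1$ if $u$ is undecided for $(v,w)$ and $\xi_{uw}=1$. By (U3) and independence, this has probability $\Omega(p/\sqrt d)$. Therefore
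\[
M(k+1)-M(k)=\Omega(np/\sqrt d)=\Omega(\sqrt d).
\]
Summing over the $2\Delta$ values of $k$ gives $x_+-x_-=\Omega(p\Delta)$. Since $|x_\pm|=O(1)$, the mean value theorem gives $\Phi(x_+)-\Phi(x_-)=\Omega(p\Delta)$. Pair each Blue vertex with a different Red vertex and discard the remaining Red vertices. We obtain
\[
\sum_vq_v\ge\Big(\frac n2-\Delta\Big)\big(1+\Phi(x_+)-\Phi(x_-)\big)\ge\frac n2-\Delta+\Omega(d\Delta).
\]
As $d$ is large, the last term absorbs $-\Delta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:second}}

Put $g_v:=I_v-q_v$, so that $|g_v|\le1$. We show that averaging over the edges at $v$ makes $g_v$ almost vanish, while averaging over the edges at any other vertex hardly changes it.

\begin{claim}\label{claim:own}
For every $v$, we have $\E\big[(\E_vg_v)^2\big]=O(p+1/d)$.
\end{claim}

\begin{claim}\label{claim:other}
For all $v\ne w$, we have $\E\,|g_v-\E_wg_v|=O(p)$.
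\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $v\ne w$, and write $\langle f,h\rangle:=\E[fh]$. The conditional expectations $\E_v$ and $\E_w$ are self-adjoint for this inner product. They also commute: the edges are independent, so applying them in either order averages over all pairs that meet $\{v,w\}$. Hence
\[
\langle\E_wg_v,\E_vg_w\rangle=\langle g_v,\E_w\E_vg_w\rangle=\langle g_v,\E_v\E_wg_w\rangle=\langle\E_vg_v,\E_wg_w\rangle.
\]
All these functions are bounded by $1$ in absolute value, so by Claim~\ref{claim:other} the left side differs from $\langle g_v,g_w\rangle$ by $O(p)$. By Claim~\ref{claim:own} and the Cauchy--Schwarz inequality, the right side is $O(p+1/d)$. Thus $\langle g_v,g_w\rangle=O(p+1/d)$. Summing over $v\ne w$ and adding the diagonal terms, which contribute at most $n\le n^2p$, proves the lemma.
\end{proof}

\subsubsection{Step 1: Averaging over the edges at $v$}

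\begin{proof}[Proof of Claim~\ref{claim:own}]
By \eqref{eq:D} and Lemma~\ref{lem:binom}(a), we have $\E_vI_v=\Phi(pX_v/\sigma)+O(d^{-1/2})$ for every value of $G-v$. Since $\Phi$ is $1$-Lipschitz,
\[
|\E_vg_v|\le\frac p\sigma\,\big|X_v-\E[X_v]\big|+O(d^{-1/2}).
\]
As $p^2/\sigma^2=O(p/n)$, it remains to show that $\Var[X_v]=O(n)$.

Let $u,w\ne v$ be distinct. The only edge variable on which both $\ell_1^v(u)$ and $\ell_1^v(w)$ depend is $\xi_{uw}$, so they are independent given $\xi_{uw}$. Their conditional means have the form $\alpha+\beta\xi_{uw}$ and $\alpha'+\beta'\xi_{uw}$, where $|\beta|,|\beta'|=O(d^{-1/2})$ by (U1) and (U2). Hence
\[
\Cov\big[\ell_1^v(u),\ell_1^v(w)\big]=\beta\beta'p(1-p)=O(p/d)=O(1/n).
\]
Each term of $X_v$ has variance at most $1$, so $\Var[X_v]=O(n)$.
\end{proof}

\subsubsection{Step 2: Averaging over the edges at another vertex}

\begin{proof}[Proof of Claim~\ref{claim:other}]
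Obtain $G'$ from $G$ by independently resampling all pairs that contain $w$, and mark the quantities computed in $G'$ with a prime. Then $\E_wI_v=\E[I_v'\mid G]$, so
\[
\E\,|g_v-\E_wg_v|\le\Pr(I_v\ne I'_v).
\]

For $u\ne v,w$, let $s_u$ and $s'_u$ be the values of $\ell_1^v(u)$ in $G$ and $G'$, and let $K:=\{u:s_u\ne s'_u\}$. If $u\in K$, then $\xi_{uw}\ne\xi'_{uw}$, and $u$ is undecided for $(v,w)$ by (U1). These two events are independent, so (U2) gives
\[
\E\,|K|\le n\cdot2p\cdot O(d^{-1/2})=O(\sqrt d).
\]

Let $J$ and $J'$ be the indicators that the sums
\[
\sum_{u\ne v,w}\xi_{uv}s_u\qquad\text{and}\qquad\sum_{u\ne v,w}\xi_{uv}s'_u
\]
are positive. By \eqref{eq:D}, we have $I_v=J$ and $I'_v=J'$ unless $vw$ is an edge of $G$ or $G'$. So $\Pr(I_v\ne I_v')\le2p+\Pr(J\ne J')$.

Condition on $G-v$ and $G'-v$. This fixes all the signs $s_u,s'_u$, and the $\xi_{uv}$ remain independent Bernoulli$(p)$ variables. Pass from the first sum to the second by changing the signs in $K$ one at a time. Changing the sign at $u$ affects whether the sum is positive only if $\xi_{uv}=1$ and the other $n-3$ terms add up to $0$ or $1$. Lemma~\ref{lem:binom}(b) holds for every choice of signs, so this has probability $O(p/\sqrt d)$ at each step. Taking a union bound over the $|K|$ steps and removing the conditioning, we get
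\[
\Pr(J\ne J')\le O(p/\sqrt d)\cdot\E\,|K|=O(p).\qedhere
\]
\end{proof}

\section{Bounds on binomial random variables}\label{sec:binom}

We use the following classical inequality; see \cite[Section XVI.5]{Feller}.

\begin{theorem}[Berry--Esseen]\label{thm:BE}
There is a universal constant $C_0$ with the following property. Let $Y_1,\dots,Y_m$ be independent random variables with finite third moments, whose sum $Y$ has variance $\tau^2>0$. Then for every real $t$,
\[
\Big|\Pr(Y\le t)-\Phi\Big(\frac{t-\E[Y]}{\tau}\Big)\Big|\le\frac{C_0}{\tau^3}\sum_{i=1}^m\E\,\big|Y_i-\E[Y_i]\big|^3.
\]
\end{theorem}

Recall that $p\le1/2$ and that $d=pn$ is large.

\begin{lemma}\label{lem:binom}
Let $n-3\le m\le n$, let $\xi_1,\dots,\xi_m$ be independent Bernoulli$(p)$ variables, and fix signs $s_1,\dots,s_m\in\{\pm1\}$. Put $Y=\sum_is_i\xi_i$, $S=\sum_is_i$ and $\tau=\sqrt{mp(1-p)}$. The following hold uniformly in the signs.
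\begin{enumerate}[(a)]
\item $\Pr(Y>t)=\Phi\big((pS-t)/\tau\big)+O(d^{-1/2})$ for every real $t$.
\item $\Pr(|Y|\le2)=O(d^{-1/2})$.
\item If $p|S|\le6$, then $\Pr(Y=0)=\Omega(d^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $Y$ has mean $pS$ and variance $\tau^2=\Theta(d)$, and $\E\,|s_i(\xi_i-p)|^3\le p(1-p)$. So the error in Theorem~\ref{thm:BE} is at most $C_0/\tau$, which gives (a). For (b), subtract (a) at $t=2$ from (a) at $t=-3$, and use that $\Phi$ is $1$-Lipschitz.

For (c), we may assume that $S\ge0$. Then $Y=Z-Z'+W$, where $Z,Z'\sim\Bin((m-S)/2,p)$ and $W\sim\Bin(S,p)$ are independent. We have $\Pr(W=0)=(1-p)^S\ge e^{-2pS}\ge e^{-12}$. Since $\Var[Z]\le d$, Chebyshev's inequality shows that, with probability at least $3/4$, the variable $Z$ lies in a fixed set of at most $4\sqrt d+1$ integers. By the Cauchy--Schwarz inequality,
\[
\Pr(Z=Z')=\sum_k\Pr(Z=k)^2\ge\frac{(3/4)^2}{4\sqrt d+1}.
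\]
Hence $\Pr(Y=0)\ge\Pr(W=0)\,\Pr(Z=Z')=\Omega(d^{-1/2})$.
\end{proof}

\end{document}
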